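\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\renewcommand{\P}{\mathsf{P}}
\newcommand{\EP}{\mathsf{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mplus}{\mathbb{M}_{+}}
\newcommand{\cbfn}{\mathcal{C}}
\newcommand{\contfn}{\mathcal{C}^+_K}
\newcommand{\wc}{\Rightarrow}
\newcommand{\conv}{\longrightarrow}
\newcommand{\vconv}{\stackrel{v}{\longrightarrow}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\pp}[1]{\epsilon_{#1}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{0}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
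\newtheorem*{rmk}{Remark}
\newtheorem{exnum}{Example}[section]
\newenvironment{pf}[1][Proof]{\begin{proof}[\textit{\textbf{#1}}]}{\end{proof}}

\numberwithin{equation}{section}

\title{Quantile Coupling of a Markov Chain and its Tail Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Markov chain whose kernel lies in a domain of attraction, started from a high level and stopped at an extremal boundary, converges after scaling to a multiplicative random walk. We give a short proof of this theorem of Resnick and Zeber, under their hypotheses. When both processes are generated from the same uniform variables through quantile functions, the convergence holds path by path, and the two stopping times eventually coincide. Joint regular variation then follows from the marginal tails by a telescoping sum, with an explicit limit measure. An example shows that the converse of this last result requires the limit measure to be homogeneous.
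\end{abstract}

\maketitle

\section{Introduction}

The \emph{tail chain} describes the first few steps taken by a Markov chain $\bX$ on $[0,\infty)$ after it visits a very large state. If the ratio of the next state to the current one has a limit law $G$, then the tail chain is the multiplicative random walk with step distribution $G$. The model goes back to Smith \cite{smith} and Perfekt \cite{perfekt}. The delicate case is $G(\{0\})>0$. Here the walk is absorbed at $0$, while $\bX$ only falls to a state of smaller order, from which it may jump back. Resnick and Zeber \cite{rz} dealt with this by stopping $\bX$ when it crosses an \emph{extremal boundary}. Their main theorem, the tail chain approximation \cite[Theorem 3.3]{rz}, says that the stopped process converges to the tail chain with no assumption on the kernel at small states. From it they deduce that regular variation of the marginal tails implies joint regular variation \cite[Theorem 5.1]{rz}.

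The proof in \cite{rz} has three stages. An induction on integrals gives vague convergence away from the coordinate hyperplanes; a truncation argument extends this to the compact space; and the law of the stopped process is then assembled according to the value of the stopping time. The shortest related argument we know is that of Segers \cite[Theorem 2.3]{segers07}, also used by Janssen and Segers \cite[Section 2]{js}. It is an induction on test functions, with an appeal to the extended continuous mapping theorem at each step. It starts from a pointwise convergent update function, which must obey a growth condition if $G$ charges $0$. The later treatments in \cite[Theorem 2]{pstb} and \cite[Section 2]{segers20} work with kernels, and they too either exclude the atom at $0$ or forbid returns from small states. These results therefore do not cover the theorem of \cite{rz}.

We replace the inductions on integrals by an induction on real numbers. Pointwise convergent update functions are due in this setting to Segers \cite{segers07}, and it is noted in \cite[Proposition 2.4]{rz} that the probability integral transform or Skorohod's theorem always provides one. Our observation is that the quantile function does more: it also turns the \emph{boundary} condition into a pointwise statement. With this choice, $\bX$ eventually crosses the boundary at exactly the step at which the tail chain hits $0$. The proof of the main theorem consists of Proposition \ref{prop:psi}(a),(b) and Theorem \ref{thm:path}. It needs no truncation, no vague convergence and no continuous mapping theorem, and it yields Theorems 3.1 and 3.2 of \cite{rz} along the way.

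After setting up the coupling and proving the main theorem, we treat the cases in which the stopping can be dispensed with. We then pass to joint regular variation, using a decomposition of test functions borrowed from the stationary theory \cite{bs,segers07}. In that part, one implication of \cite[Theorem 5.1]{rz} needs an additional hypothesis, as we show by example. No result of the cited papers is used in the proofs.

\subsection{Notation and Conventions}

Results of \cite{rz} are numbered as in the arXiv version. We write $\cbfn(\E)$ for the bounded continuous functions on $\E$, $\contfn(\E)$ for the non-negative continuous functions with compact support, and $\mplus(\E)$ for the Radon measures. Weak and vague convergence are denoted by $\wc$ and $\vconv$, the unit mass at $x$ by $\pp{x}$, and $\int f\,d\mu$ by $\mu(f)$. For a process $\bX=(X_0,X_1,\dots)$, put $\bX_m=(X_1,\dots,X_m)$; a subscript on $\P_x$ or $\EP_x$ indicates the initial state. We use $\bz_j$ for a string of $j$ zeros, and set $\infty\cdot0=0$.

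A limit ``as $t\to\infty$, $x/t\to u$'' is taken along all sequences $(t_i,x_i)$ with these two properties, and ``eventually'' means for all large $i$. This is the same as taking limits along all functions $x=tu_t$ with $u_t\to u$, as is done in \cite{rz}. Indeed, any such sequence has a subsequence with distinct $t_i$, which extends to a function by setting $u_t=u$ elsewhere.

\section{Markov Kernels and their Quantiles}

Throughout, $K$ is a Markov kernel on $[0,\infty)$, $G$ is a probability distribution on $[0,\infty)$, and $p=G(\{0\})$.

\subsection{The Extremal Boundary}

We recall the definitions from \cite{rz}.

\begin{defn}
The kernel $K$ is in the \emph{domain of attraction} of $G$, written $K\in D(G)$, if $K(x,x\,\cdot)\wc G$ as $x\to\infty$. A \emph{uniform extremal boundary} for $K$ is a function $y(t)\geq0$ with $y(t)\to0$ such that, for every $u\in(0,\infty)$,
\begin{equation}\label{eq:bdry}
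K\big(x,[0,ty(t)]\big)\conv p\qquad(t\to\infty,\ x/t\to u).
\end{equation}
The kernel satisfies the \emph{regularity condition} if $K(x,t\,\cdot)\wc\pp{0}$ as $t\to\infty$, $x/t\to0$.
\end{defn}

From now on $K\in D(G)$, and $y$ is an arbitrary uniform extremal boundary for $K$. One always exists; Lemma \ref{lem:exist} gives a formula. The regularity condition is assumed only where stated.

\begin{defn}
For a chain $\bX$ with kernel $K$, the \emph{extremal component} $\bX^{(t)}$ is given by
\[
X_n^{(t)}=X_n\,\ind{n<\tau(t)},\qquad\text{where}\quad \tau(t)=\inf\{n\geq0: X_n\leq ty(t)\}.
\]
\end{defn}

\subsection{The Quantile Update Function}

For $v\in(0,1)$, define
\[
\psi(x,v)=\inf\{z\geq0:K(x,[0,z])\geq v\},\qquad q(v)=\inf\{z\geq0:G[0,z]\geq v\}.
\]
Both are finite. By right continuity of distribution functions, for $z\geq0$,
\begin{equation}\label{eq:switch}
\psi(x,v)\leq z\iff v\leq K(x,[0,z]),\qquad\qquad q(v)\leq z\iff v\leq G[0,z].
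\end{equation}
Hence $\psi$ is jointly measurable, and if $U$ is uniform on $(0,1)$, then $\psi(x,U)\sim K(x,\cdot)$ and $q(U)\sim G$. Also, $q(v)=0$ if and only if $v\leq p$. Through \eqref{eq:switch}, each of the three conditions on $K$ becomes a statement about a fixed $v$.

\begin{prop}\label{prop:psi}
Let $v\in(0,1)$.
\begin{enumerate}
\item[(a)] If $q$ is continuous at $v$, then $\psi(x,v)/x\to q(v)$ as $x\to\infty$.
\item[(b)] If $v<p$, then $\psi(x,v)\leq ty(t)$ eventually as $t\to\infty$, $x/t\to u\in(0,\infty)$.
\item[(c)] Under the regularity condition, $\psi(x,v)/t\to0$ as $t\to\infty$, $x/t\to0$.
\end{enumerate}
\end{prop}

\begin{pf}
(a) This is the classical convergence of quantiles. For $z$ in a dense subset of $(0,\infty)$ we have $K(x,[0,zx])\to G[0,z]$. If such a $z$ is less than $q(v)$, then $G[0,z]<v$, so $\psi(x,v)>zx$ eventually. If it is greater than $q(v)$, then $q(v')\leq z$ for some $v'>v$, so $G[0,z]>v$ and $\psi(x,v)\leq zx$ eventually.

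(b) Since $K(x,[0,ty(t)])\to p>v$, this follows from \eqref{eq:switch}.

(c) Since $K(x,[0,\varepsilon t])\to1>v$ for each $\varepsilon>0$, this also follows from \eqref{eq:switch}.
\end{pf}

\section{Pathwise Convergence of the Extremal Component}

Let $U_1,U_2,\dots$ be iid uniform on $(0,1)$, and put $\xi_n=q(U_n)$. For $x\geq0$ and $u\in(0,\infty)$, define
\[
X_0=x,\quad X_n=\psi(X_{n-1},U_n),\qquad\qquad T_0=u,\quad T_n=u\,\xi_1\cdots\xi_n .
\]
Then $\bX$ is a Markov chain with kernel $K$, and $\bT$ is the tail chain (denoted $\bT^*$ in \cite{rz}). It is absorbed at time $\tau^*=\inf\{n\geq1:\xi_n=0\}$.

Let $\Omega_0$ be the event that no $U_n$ equals $p$ or is a discontinuity point of $q$. As $q$ is monotone, only countably many values are excluded, so $\P(\Omega_0)=1$.

\begin{thm}\label{thm:path}
At every point of $\Omega_0$, the following hold as $t\to\infty$, $x/t\to u\in(0,\infty)$.
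\begin{enumerate}
\item[(a)] $X_n/t\to T_n$ for every integer $n$ with $0\leq n\leq\tau^*$.
\item[(b)] $\tau(t)=\tau^*$ eventually if $\tau^*<\infty$, and $\tau(t)\to\infty$ otherwise.
\item[(c)] $X_n^{(t)}/t\to T_n$ for every $n\geq0$.
\end{enumerate}
\end{thm}

\begin{pf}
(a) The case $n=0$ is the hypothesis. Suppose $n<\tau^*$ and $X_n/t\to T_n$. Since $T_n>0$, we have $X_n\to\infty$, and Proposition \ref{prop:psi}(a) gives
\[
\frac{X_{n+1}}{t}=\frac{X_n}{t}\cdot\frac{\psi(X_n,U_{n+1})}{X_n}\conv T_n\,\xi_{n+1}=T_{n+1}.
\]

(b) For each $n<\tau^*$ we have $X_n/t\to T_n>0$ while $y(t)\to0$, so $X_n>ty(t)$ eventually. If $\tau^*=k<\infty$, then $U_k<p$ and $X_{k-1}/t\to T_{k-1}>0$. By Proposition \ref{prop:psi}(b), $X_k=\psi(X_{k-1},U_k)\leq ty(t)$ eventually.

(c) By (b), eventually $X_n^{(t)}=X_n$ if $n<\tau^*$, and $X_n^{(t)}=0=T_n$ if $n\geq\tau^*$. Now use (a).
\end{pf}

Taking expectations gives the theorems of \cite[Section 3]{rz}. Part (a) below is the tail chain approximation, Theorem 3.3 there. Parts (b) and (c) are Theorems 3.2 and 3.1(a).

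\begin{cor}\label{cor:fdd}
Let $m\geq1$ and $f\in\cbfn[0,\infty]^m$. As $t\to\infty$, with $u_t\to u\in(0,\infty)$:
\begin{enumerate}
\item[(a)] $\P_{tu_t}\big[t^{-1}\bX_m^{(t)}\in\cdot\,\big]\wc\P_u\big[\bT_m\in\cdot\,\big]$ on $[0,\infty]^m$.
\item[(b)] $\EP_{tu_t}\,f(t^{-1}\bX_m)\ind{\tau(t)\geq m}\conv\EP_u\,f(\bT_m)\ind{\tau^*\geq m}$.
\item[(c)] $\EP_{tu_t}\,f(t^{-1}\bX_m)\conv\EP_u\,f(\bT_m)$ if $f$ has compact support in $(0,\infty]^{m-1}\times[0,\infty]$.
\end{enumerate}
\end{cor}

\begin{pf}
In each case the integrands converge on $\Omega_0$ by Theorem \ref{thm:path}, and bounded convergence applies. For (c), note that if $\tau^*<m$, then $X_{\tau^*}/t\to0$, so eventually $f(t^{-1}\bX_m)=0=f(\bT_m)$.
\end{pf}

\section{The Complete Chain}

It remains to follow $\bX$ after time $\tau^*$. The next result contains Theorems 3.1(b) and 4.1 of \cite{rz}.

\begin{thm}\label{thm:complete}
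Suppose that $p=0$, or that $K$ satisfies the regularity condition, or that $K(x,\{0\})\to p$ as $x\to\infty$ (that is, $y\equiv0$ is an extremal boundary). Then on $\Omega_0$, for every $n\geq0$,
\[
X_n/t\conv T_n\qquad(t\to\infty,\ x/t\to u\in(0,\infty)).
\]
Consequently $t^{-1}(\bX_m-\bX_m^{(t)})\to\bz$ almost surely, and Corollary \ref{cor:fdd}(a) holds with $\bX_m$ in place of $\bX_m^{(t)}$.
\end{thm}

\begin{pf}
By Theorem \ref{thm:path}(a), we may assume $\tau^*=k<\infty$, which is impossible if $p=0$. We know that $X_k/t\to0$, and must show the same for $X_{k+1},X_{k+2},\dots$. Under the regularity condition, this follows by induction from Proposition \ref{prop:psi}(c). In the remaining case, Theorem \ref{thm:path}(b) with $y\equiv0$ shows that $X_k=0$ eventually. But then $X_{k+1}=\psi(0,U_{k+1})$ and all later states do not depend on $x$, so they tend to $0$ upon division by $t$.
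\end{pf}

\section{Unconditional Limits}

Now let $X_0$ be random and independent of $\{U_n\}$. Fix $m\geq1$ and a positive function $b(t)\to\infty$, and write
\[
Y_{t,n}=X_n^{(b(t))}/b(t),\qquad \bY_t=(Y_{t,0},\dots,Y_{t,m}),\qquad
\bTh_k=(1,\,\xi_1,\,\dots,\,\xi_1\cdots\xi_k).
\]
Let $\lambda_{t,j}$ be the restriction of $t\,\P[Y_{t,j}\in\cdot\,]$ to $(0,\infty]$. Our hypothesis on the $j$-th marginal tail is
\begin{equation}\label{eq:marg}
\lambda_{t,j}\vconv\lambda_j\quad\text{in }\mplus(0,\infty],\qquad \lambda_j(\{\infty\})=0 .
\end{equation}

\subsection{One Extreme Coordinate}

We first integrate Theorem \ref{thm:path} over the starting point; compare \cite[Proposition 5.1]{rz}.

\begin{prop}\label{prop:one}
Assume \eqref{eq:marg} for some $j$. If $\delta>0$ and $g\in\cbfn[0,\infty]^{k+1}$ vanishes whenever its first argument is at most $\delta$, then
\[
t\,\EP\,g(Y_{t,j},\dots,Y_{t,j+k})\conv\int\lambda_j(du)\,\EP\,g(u\bTh_k).
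\]
\end{prop}

\begin{pf}
Put $\varphi_t(u)=\EP_{b(t)u}\,g(Y_{t,0},\dots,Y_{t,k})$ and $\varphi(u)=\EP\,g(u\bTh_k)$. Both vanish for $u\leq\delta$. The integrand on the left is zero unless $\tau(b(t))>j$, so by the Markov property at time $j$ the left side equals $\lambda_{t,j}(\varphi_t)$. By bounded convergence $\varphi$ is continuous on $(0,\infty]$, and hence $\lambda_{t,j}(\varphi)\to\lambda_j(\varphi)$.

Theorem \ref{thm:path}(c) gives $\varphi_{t_i}(u_i)\to\varphi(u)$ whenever $t_i\to\infty$ and $u_i\to u\in(0,\infty)$. By compactness, $\varphi_t\to\varphi$ uniformly on each $[\delta,M]$. Therefore
\[
\limsup_{t\to\infty}\,\big|\lambda_{t,j}(\varphi_t-\varphi)\big|\leq2\sup|g|\cdot\lambda_j[M,\infty],
\]
and this bound tends to $0$ as $M\to\infty$.
\end{pf}

\subsection{From Marginal to Joint Tails}

Let $\E_m^*=[0,\infty]^{m+1}\setminus\{\bz\}$. For a measure $\lambda$ on $(0,\infty]$, write $\lambda K^*$ for the restriction to $(0,\infty]$ of $\int\lambda(du)\,\P[u\xi_1\in\cdot\,]$. We allow general marginal limits, since this costs nothing and is needed in Example \ref{ex:nonhom}. The first step of the proof follows \cite[Lemma 5.1]{segers07}. The telescoping sum comes from the proofs of \cite[Theorem 5.2]{segers07} and \cite[Theorem 2.1]{bs}.

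\begin{thm}\label{thm:joint}
Assume \eqref{eq:marg} for $j=0,\dots,m$. Then $\lambda_j\geq\lambda_{j-1}K^*$ for $1\leq j\leq m$. With $\rho_0=\lambda_0$ and $\rho_j=\lambda_j-\lambda_{j-1}K^*$, we have
\begin{equation}\label{eq:joint}
t\,\P[\bY_t\in\cdot\,]\vconv\mu^*:=\sum_{j=0}^m\int\rho_j(du)\,\P\big[(\bz_j,u\bTh_{m-j})\in\cdot\,\big]\quad\text{in }\mplus(\E_m^*).
\end{equation}
\end{thm}

\begin{pf}
Take $h,\chi\in\contfn(0,\infty]$ with $\chi\leq1$, both extended by $0$ at the origin. By Proposition \ref{prop:one},
\[
\lambda_j(h)\geq\lim_{t\to\infty}t\,\EP\,\chi(Y_{t,j-1})h(Y_{t,j})=\int\lambda_{j-1}(du)\,\chi(u)\,\EP\,h(u\xi_1).
\]
Letting $\chi\uparrow1$ proves $\lambda_j\geq\lambda_{j-1}K^*$, so $\rho_j$ is a Radon measure. Iterating its definition gives $\lambda_j=\sum_{i\leq j}\rho_i(K^*)^{j-i}$. Hence, for any measurable $g\geq0$ which vanishes when its first argument is $0$,
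\begin{equation}\label{eq:consistent}
\int g(x_j,\dots,x_m)\,\mu^*(d\bx)=\int\lambda_j(du)\,\EP\,g(u\bTh_{m-j}),
\end{equation}
because the $i$-th term of $\mu^*$ contributes $\int\rho_i(K^*)^{j-i}(du)\,\EP\,g(u\bTh_{m-j})$ if $i\leq j$, and nothing if $i>j$. In particular $\mu^*\{x_j>a\}=\lambda_j(a,\infty]<\infty$ for $a>0$, so $\mu^*$ is Radon.

Let $f\in\contfn(\E_m^*)$, set $f(\bz)=0$, and choose $a>0$ such that $f=0$ on $[0,a]^{m+1}$. For $\delta>0$ put $f_\delta(\bx)=f\big((x_0-\delta)_+,\dots,(x_m-\delta)_+\big)$. Then $f_\delta(\bx)=\sum_{j=0}^mg_j(x_j,\dots,x_m)$, where
\[
g_j(x_j,\dots,x_m)=f_\delta(\bz_j,x_j,\dots,x_m)-f_\delta(\bz_{j+1},x_{j+1},\dots,x_m)
\]
is continuous and vanishes for $x_j\leq\delta$. Applying Proposition \ref{prop:one} to $g_j$, and \eqref{eq:consistent} to its positive and negative parts, we get $t\,\EP f_\delta(\bY_t)\to\mu^*(f_\delta)$. Finally, $f-f_\delta$ vanishes on $[0,a]^{m+1}$, so
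\[
\limsup_{t\to\infty}\big|t\,\EP f(\bY_t)-\mu^*(f)\big|\leq2\sup|f-f_\delta|\cdot\sum_{j=0}^m\lambda_j[a,\infty].
\]
This tends to $0$ with $\delta$, since $f$ is uniformly continuous on the compact space $[0,\infty]^{m+1}$.
\end{pf}

One may read $\rho_j$ as the intensity of the extremes which begin at time $j$. A sum of this kind appears in Dyszewski and Mika \cite[Section 3]{dm}, for the one-dimensional marginals of chains with heavy-tailed innovations.

We now specialize to regularly varying tails. For $\alpha>0$ let $\nu_\alpha(z,\infty]=z^{-\alpha}$ and $\kappa=\EP\xi_1^\alpha$. On $\E_m=(0,\infty]\times[0,\infty]^m$, define $\nu^*=\int\nu_\alpha(du)\,\P[u\bTh_m\in\cdot\,]$. Call a measure $\mu$ \emph{homogeneous} if $\mu(c\,\cdot)=c^{-\alpha}\mu$ for all $c>0$.

\begin{thm}\label{thm:rv}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\lambda_{t,j}\vconv c_j\nu_\alpha$ in $\mplus(0,\infty]$ for $j=0,\dots,m$, with finite constants $c_j\geq0$ and $c_0=1$.
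\item[(ii)] $t\,\P[\bY_t\in\cdot\,]\vconv\mu^*$ in $\mplus(\E_m^*)$ for a homogeneous measure $\mu^*$ with $\mu^*|_{\E_m}=\nu^*$.
\end{enumerate}
In that case $c_j\geq\kappa c_{j-1}$, so that $\kappa^j\leq c_j<\infty$, and with $c_{-1}=0$,
\begin{equation}\label{eq:formula}
\mu^*=\sum_{j=0}^m(c_j-\kappa c_{j-1})\int\nu_\alpha(du)\,\P\big[(\bz_j,u\bTh_{m-j})\in\cdot\,\big].
\end{equation}
\end{thm}

\begin{pf}
Assume (i). Since $\nu_\alpha K^*(z,\infty]=\EP(\xi_1/z)^\alpha=\kappa z^{-\alpha}$, Theorem \ref{thm:joint} gives the inequalities and convergence to \eqref{eq:formula}. This measure is homogeneous, and only its term $j=0$ charges $\E_m$.

Conversely, if $h\in\contfn(0,\infty]$, then $\bx\mapsto h(x_j)$ belongs to $\contfn(\E_m^*)$. So (ii) implies that $\lambda_{t,j}$ converges vaguely to the $j$-th marginal of $\mu^*$. By homogeneity this marginal is $c_j\nu_\alpha$ with $c_j=\mu^*\{x_j>1\}<\infty$, and $c_0=\nu^*\{x_0>1\}=1$.
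\end{pf}

\begin{rmk}
Theorem 5.1 of \cite{rz} asserts this equivalence without the word ``homogeneous'' in (ii). The implication from marginal to joint tails is thus recovered as stated. If homogeneity is dropped from (ii), the proof above still shows that each $\lambda_{t,j}$ has a limit $\lambda_j$, with $\lambda_0=\nu_\alpha$ and $\lambda_j(z,\infty]\geq\nu^*\{x_j>z\}=\kappa^jz^{-\alpha}$. However, $\lambda_j$ need not be a multiple of $\nu_\alpha$, because the extremal component changes with $t$; see Example \ref{ex:nonhom}. The version quoted in \cite[Section 2.2]{rzcluster}, where $\mu^*$ is concentrated on $\E_m$, is the case $c_j=\kappa^j$ and is not affected.
\end{rmk}

Under the hypotheses of Theorem \ref{thm:complete}, all results of this section also hold for $Y_{t,n}=X_n/b(t)$. One only has to cite that theorem instead of Theorem \ref{thm:path}(c) in Proposition \ref{prop:one}. For the complete chain, homogeneity in (ii) is automatic: $t\,\P[X_0>b(t)z]\to z^{-\alpha}$ forces $b(ct)/b(t)\to c^{1/\alpha}$, and replacing $t$ by $ct$ in (ii) gives $\mu^*=c\,\mu^*(c^{1/\alpha}\,\cdot)$.

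\section{Examples}

In both examples $G=\pp{0}$ and $K(x,\{0\})\to1=p$, so that every non-negative function $y(t)\to0$ is a uniform extremal boundary. We set $K(x,\cdot)=\pp{0}$ for $x<1$. The first example shows that pointwise convergence of an update function does not by itself give Proposition \ref{prop:psi}(b).

\begin{exnum}
For $x\geq1$ let $K(x,\cdot)=(1-x^{-1})\pp{0}+x^{-1}\pp{1}$, and take $y\equiv0$. Define $\psi'(x,v)=1$ if the fractional part of $v-x$ is less than $1/x$, and $\psi'(x,v)=0$ otherwise. Then $\psi'(x,U)\sim K(x,\cdot)$, and $\psi'(x,v)/x\to0$ for every $v$. But $\psi'(n+v,v)=1$ for all integers $n\geq1$, so there is no $v$ for which $\psi'(x,v)$ eventually stays at the boundary. In contrast, the quantile function $\psi(x,v)=\ind{v>1-1/x}$ vanishes for all large $x$.
\end{exnum}

The second shows that homogeneity cannot be omitted from Theorem \ref{thm:rv}(ii).

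\begin{exnum}\label{ex:nonhom}
For $x\geq1$ let $K(x,\cdot)=(1-x^{-1})\pp{0}+x^{-1}\pp{x^2}$, and let $X_0$ have density $x^{-2}$ on $[1,\infty)$. Take $m=\alpha=1$, $b(t)=t$ and $y(t)=t^{-1/2}$. Clearly $\lambda_{t,0}\vconv\nu_1$. For fixed $z>0$ and large $t$, we have $Y_{t,1}>z$ exactly when $X_0>\sqrt t$ and $X_1=X_0^2>tz$. Thus
\[
\lambda_{t,1}(z,\infty]=t\int_{\sqrt{t\max(1,z)}}^\infty x^{-3}\,dx=\frac{1}{2\max(1,z)}.
\]
So \eqref{eq:marg} holds for $j=0,1$, and by Theorem \ref{thm:joint} the measures $t\,\P[\bY_t\in\cdot\,]$ converge on $\E_1^*$ to a limit whose restriction to $\E_1$ is $\nu^*$. Yet $\lambda_1$ is finite and non-zero, so it is not a multiple of $\nu_1$.
\end{exnum}

\section{Concluding Remarks}

One coupling, which does not depend on the level $t$ or on the choice of boundary, accounts for all of the conditional limit theorems above. It relies on the ordering of the state space through \eqref{eq:switch}. It would be of interest to find an equally direct construction for the multivariate chains of \cite{js} when no growth condition is imposed.

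\section{Appendix: Existence of the Boundary}

The theorems above apply to any given boundary. For completeness we show that there is one, which in \cite[Proposition 3.2]{rz} is done by diagonalization.

\begin{lem}\label{lem:exist}
Let $K\in D(G)$, and for $x,t>0$ define
\[
e(x)=\inf\big\{\varepsilon>0:K(x,[0,\varepsilon x])\geq p-\varepsilon\big\},\qquad
\eta(t)=t^{-1}+\sup_{x\geq\sqrt t}e(x).
\]
Then $y(t)=\sqrt{\eta(t)}$ is a uniform extremal boundary.
\end{lem}

\begin{pf}
We have $e(x)\leq1$, and $\liminf_{x\to\infty}K(x,[0,\varepsilon x])\geq G[0,\varepsilon)\geq p$ for each $\varepsilon>0$. Hence $e(x)\to0$ and $\eta(t)\to0$. Let $t\to\infty$, $x/t\to u\in(0,\infty)$, and fix $\varepsilon>0$. Eventually $\eta(t)>e(x)$ and $\eta(t)x\leq ty(t)\leq\varepsilon x$, so that
\[
p-\eta(t)\leq K\big(x,[0,ty(t)]\big)\leq K(x,[0,\varepsilon x]).
\]
The upper limit of the right side is at most $G[0,\varepsilon]$, which decreases to $p$ as $\varepsilon\downarrow0$.
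\end{pf}

\end{document}
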